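\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sw}{\mathsf{SW}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}

\title{How Fast Do Cooperating Principals\\ Extract Full Welfare?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $k$ principals each delegate a task to the same agent and pay him
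through one joint contract. Bhaskar, Pyne, and Saxena recently showed that
identical principals can obtain the social welfare up to an additive gap of
$O(\sqrt{k\log k})$.

We show that this gap is exponentially small, and we determine its exponent for
every instance. Either the gap is zero for all large $k$, or it lies between
$\Omega(k)\,e^{-k\cE}$ and $e^{-k\cE+O(\sqrt k)}$, where $\cE>0$ is given by an
explicit optimization problem over a single copy of the instance. Each of the two
bounds is attained by an instance with two outcomes. For principals of finitely
many types, the exponents add up.

We also find the worst-case order of the gap. For arbitrary non-identical
principals with rewards in $[0,1]$, a debt contract loses at most $\sqrt k/2$,
whatever the numbers of actions and outcomes. If the principals lose $d$ on average
without cooperation, the bound improves to $O(\sqrt k)\,e^{-\Omega(kd^4)}$. Neither
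the order $\sqrt k$ nor the power $4$ can be improved.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the hidden-action model of contracts, an agent (he) privately chooses a costly
action, and a principal (she) pays him according to its random outcome. Payments
cannot be negative, so the agent usually keeps a rent, and the principal's optimal
utility $\opt$ falls short of the social welfare $\sw$. We call $\sw-\opt$ the
\emph{gap} of the instance.

Bhaskar, Pyne, and Saxena~\cite{BPS26} asked how much of this gap can be closed when
several principals who employ the same agent pool their observations. In their
model the agent picks a separate action for each principal, the outcomes are
independent, and the payment may depend on all of them. Their general result on the
gains from cooperation \cite[Theorem~1.4]{BPS26} states, in its formal version,
that $k$ copies of any instance $\I$ satisfy
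\begin{equation}
\label{eq:bps}
\opt(\otimes^k\I)\ \ge\ k\cdot\sw(\I)\cdot\Bigl(1-O\bigl(\sqrt{(\log k)/k}\bigr)\Bigr).
\end{equation}
This allows the total gap to grow like $\sqrt{k\log k}$. In contrast, when the agent
can only work or shirk, the contract of Laux~\cite{Lau01}, which pays only if every
task succeeds, makes the total gap tend to zero. That contract does not extend to
general instances, since a large prize may tempt the agent into wastefully
expensive actions. Moreover, by mixing actions across tasks he may be able to
reproduce the outcome frequencies of the desired action. In this paper we find the
true rate in the general model.

\subsection{Our Contributions}

\paragraph{The speed of welfare extraction.}
Our main result replaces the error term in \eqref{eq:bps} by an exponentially small
one and gives a lower bound with the same exponent.

\begin{theorem}[Informal; formal version in Theorem~\ref{thm:main}]
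\label{thm:main-informal}
For every instance $\I$, either $\opt(\otimes^k\I)=k\cdot\sw(\I)$ for all large $k$,
or
\[
\Omega(k)\cdot e^{-k\cE(\I)}\ \le\ k\cdot\sw(\I)-\opt(\otimes^k\I)\ \le\
e^{-k\cE(\I)+O(\sqrt k)},
\]
where $\cE(\I)\in(0,\infty)$ is defined in \eqref{eq:exponent}.
\end{theorem}

The case that applies can be read off from the instance. No genericity is assumed:
there may be several welfare-maximizing actions, several zero-cost actions, and
arbitrary linear dependencies among the outcome distributions. With a single
zero-cost action, computing $\cE(\I)$ takes one linear program per
welfare-maximizing action. The window between the two bounds cannot be narrowed.
One instance has gap $\Theta(k)\,e^{-k\cE}$ (Example~\ref{ex:laux}), and another has
gap $e^{-k\cE+\Theta(\sqrt k)}$ (Proposition~\ref{prop:second}).

For the lower bound, we show that deviations on a single task already limit how
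well a contract can tell work from shirking on all tasks. The upper bound is harder.
A gap below a constant forces the agent to take a welfare-maximizing action on
\emph{every} task, whereas the frequency test behind \eqref{eq:bps} need not notice
$\sqrt k$ deviations. We use a product of per-task weights to set the marginal
incentives, and we truncate it by a window that barely disturbs them.

The resulting payments may be exponentially large. We also find the exact exponent
when payments are capped at $O(k)$ (Proposition~\ref{prop:capped}). It is a relative
entropy, and it can be strictly smaller than $\cE(\I)$.

\paragraph{The power of debt contracts.}
The constants in \eqref{eq:bps} and in Theorem~\ref{thm:main-informal} depend on the
instance. Our second result has absolute constants and lets all $k$ instances
differ. It uses a \emph{debt contract}, under which the principals keep the total
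reward up to a fixed amount and the agent receives the rest.

\begin{theorem}[Informal; formal version in Theorems~\ref{thm:debt}
and~\ref{thm:debt-tight}]
Consider any $k$ principals with rewards in $[0,1]$, and let $d$ be their average
gap without cooperation. Some debt contract gives them the total welfare $\sw$ up to
an additive
\[
\min\bigl\{\sqrt k/2,\ \sqrt{\sw},\ 4\sqrt k\,e^{-kd^4/512}\bigr\}.
\]
Conversely, for every large $k$ there are $k$ identical principals with
$d=\Omega(k^{-1/4})$ for whom every contract loses $\Omega(\sqrt k)$.
\end{theorem}

Thus, to bring the gap per principal below $\epsilon$, a fixed instance needs
$O(\log(1/\epsilon))$ principals, while the worst case needs $\Theta(1/\epsilon^2)$.

\subsection{Related Work}

\paragraph{Cooperating principals.}
The model and the bound \eqref{eq:bps} are from~\cite{BPS26}. That paper also
determines the largest multiplicative gain from cooperation and studies computation
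and nearly separable contracts. We do not revisit those questions.

\paragraph{Bundling tasks with binary effort.}
Laux~\cite{Lau01} solved the case of identical work-or-shirk tasks with two
outcomes, and Example~\ref{ex:laux} uses his contract. Bond and Gomes~\cite{BG09}
study that setting with bounded payments and obtain threshold contracts. Very
recently, Saig, Talgam-Cohen, and Tolkowsky~\cite{STT26} studied the cheapest way to
induce effort on all of a set of heterogeneous or dependent binary tasks, and its
advantage over separate contracts. These works have two actions per task, so the two
obstacles described above do not arise.

\paragraph{Rates of convergence to the first best.}
The closest result in spirit to Theorem~\ref{thm:main-informal} is due to Frick,
Iijima, and Ishii~\cite{FII23}. They find exact exponents for a risk-averse agent
who is monitored through many signals, also under limited liability. Their agent
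chooses one action for all signals, or adjusts it infrequently, and their baseline
exponent is a relative entropy. Our agent is risk neutral and chooses a new action
for each signal, so his small deviations cannot be detected reliably.

\paragraph{Debt and diversification.}
Debt contracts under limited liability were studied by Innes~\cite{Inn90}. The idea
that diversification makes debt nearly safe is due to Diamond~\cite{Dia84}, and
Krasa and Villamil~\cite{KV92} applied large deviations to it in a model of costly
state verification. Chassang~\cite{Cha13} and Collina, Gupta, and Roth~\cite{CGR24}
offset losses against gains over time to approximate linear contracts under limited
liability. Theorem~\ref{thm:debt} rests on the same idea. Its proof also uses a form
of Scarf's variance bound~\cite{Sca58} and the standard guarantee for linear
contracts~\cite{Car15}.

\paragraph{Hypothesis testing.}
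Our weight vectors are e-variables in the sense of~\cite{GHK24}, and the proof of
Lemma~\ref{lem:primal}(ii) is the first-order argument used for reverse information
projections in that literature.

\section{Model and Preliminaries}
\label{sec:prelim}

We use the model of~\cite{BPS26}. An instance $\I$ has finitely many actions and
outcomes. Action $a$ has a cost $c_a\ge0$ and an outcome distribution $p_a$, and
outcome $o$ has a reward $r_o\ge0$. An action is \emph{free} if its cost is zero,
and at least one action is free. We write $\E_a$ for expectation under $p_a$, and we
set $\sw_a=\E_a[r]-c_a$ and $\sw(\I)=\max_a\sw_a$. An action is \emph{efficient} if
it attains this maximum. Actions with the same cost and the same distribution are
identified.

A contract $t$ assigns a non-negative payment to each outcome. It \emph{implements}
the action $a$ that maximizes the agent's utility $\E_a[t]-c_a$, with ties broken in
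favor of the principal, who receives $\E_a[r-t]$. The most she can receive is
$\opt(\I)$. If $t$ implements $a$ and gives the agent utility $U$, then $U\ge0$ and
\begin{equation}
\label{eq:loss}
\loss(t):=\sw(\I)-\E_a[r-t]=\bigl(\sw(\I)-\sw_a\bigr)+U .
\end{equation}
We write $\gap(\I)=\sw(\I)-\opt(\I)=\min_t\loss(t)$.

In the joint instance $\I_1\otimes\dots\otimes\I_k$, actions are tuples
$A=(a_1,\dots,a_k)$ and outcomes are tuples $O=(o_1,\dots,o_k)$. Costs and rewards
add up, and $p_A$ is the product of the distributions $p_{a_i}$. Hence welfare adds
up, and a joint action is free (or efficient) exactly when all its coordinates are.
We write $\otimes^k\I$ for $k$ copies of $\I$. Logarithms are natural,
$x_+=\max\{x,0\}$, and $\KL$ denotes relative entropy.

We use two standard inequalities~\cite{BLM13} for a sum $X$ of $k$ independent
random variables. If each lies in an interval of length $b$, Hoeffding's inequality
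gives $\Pr(X-\E X\ge x)\le e^{-2x^2/(kb^2)}$ for $x>0$. If each is within $b$ of its
mean, Bernstein's inequality gives
$\Pr(|X-\E X|\ge x)\le2e^{-x^2/(2\Var X+2bx/3)}$.

\subsection{The Exponent of an Instance}

An instance is \emph{trivial} if some efficient action is free. An outcome is
\emph{revealing} if it has positive probability under some efficient action and
probability zero under all free actions. An instance is \emph{regular} if it is not
trivial and has no revealing outcome.

Let $\cP$ be the convex hull of the distributions of the free actions. For an action
$a$, define the polytope of \emph{weight vectors}
\[
\cW_a=\bigl\{w\ge0:\ \E_a[w]=1,\ \ \E_b[w]\le1\text{ for all actions }b,\ \
w(o)=0\text{ if }p_a(o)=0\bigr\}.
\]
For any vector $w\ge0$ and any distribution $\pi$, let
\[
J_a(w,\pi)=\sum_{o:\ p_a(o)w(o)>0}p_a(o)\,w(o)\,\log\frac{p_a(o)}{\pi(o)}
\ \in(-\infty,\infty].
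\]
The \emph{exponent} of a regular instance is
\begin{equation}
\label{eq:exponent}
\cE(\I)=\max_{a\text{ efficient}}\ \max_{w\in\cW_a}\ \min_{\pi\in\cP}\ J_a(w,\pi).
\end{equation}
Informally, the principals shift the payment towards outcomes that are unlikely
under free actions, but only so far that no action collects more weight than $a$.

The indicator of the support of $p_a$ lies in $\cW_a$. Therefore
\begin{equation}
\label{eq:kl}
\cE(\I)\ \ge\ \cE_0(\I):=\max_{a\text{ efficient}}\ \min_{\pi\in\cP}\
\KL(p_a\,\|\,\pi)\ >\ 0 .
\end{equation}
The last inequality holds because, in a non-trivial instance, an efficient action
has a larger expected reward than every free action, so $p_a\notin\cP$. We check in
Appendix~\ref{app:exponent} that $\cE(\I)$ is finite and that the extrema are
attained.

\begin{example}
\label{ex:laux}
The two-action example of~\cite{BPS26} has outcomes failure and success, with
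rewards $0$ and $1$. The free action succeeds with probability $1/3$, and the
efficient action succeeds with probability $1/2$ at cost $1/18$. The best weight
vector is $w=(0,2)$, so $\cE=\log(3/2)$, while $\cE_0=\frac12\log(9/8)$.

Following~\cite{Lau01}, pay $2^kT$ if all tasks succeed and nothing otherwise, where
$T=\frac{k/18}{1-(2/3)^k}$. Shirking on $j$ tasks gives the agent
$T(2/3)^j-(k-j)/18$. This is convex in $j$ and equal at $j=0$ and $j=k$, so working
on all tasks is a best response. Hence
$\gap(\otimes^k\I)\le T(2/3)^k=O(k)\,e^{-k\cE}$.
\end{example}

\section{The Speed of Welfare Extraction}
\label{sec:main}

We now state the main theorem. Taking $\cF=\{\I\}$ gives
Theorem~\ref{thm:main-informal}.

\begin{theorem}
\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $\cF$ be a finite set of regular instances. There are $\kappa,K>0$ such
that, for all $k\ge1$ and all $\I_1,\dots,\I_k\in\cF$,
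\[
\kappa\,k\,e^{-\Sigma}\ \le\ \gap(\I_1\otimes\dots\otimes\I_k)\ \le\
e^{-\Sigma+K\sqrt k},\qquad\text{where }\Sigma=\sum_{i=1}^k\cE(\I_i).
\]
\item If $\I$ is not regular, then $\gap(\otimes^k\I)=0$ for all sufficiently large
$k$.
\end{enumerate}
\end{theorem}

In Sections~\ref{sec:lower} and~\ref{sec:upper}, the constants in asymptotic
notation depend only on the underlying instances. In particular, $\Sigma=\Theta(k)$
by \eqref{eq:kl}, and every efficient joint action costs $\Theta(k)$.

\subsection{No Contract Beats the Exponent}
\label{sec:lower}

The first lemma extracts approximate weight vectors from any contract. It holds in
every joint instance.

\begin{lemma}
\label{lem:measure}
Let $t$ implement $A$, and suppose $T=\E_A[t]>0$. There are vectors
$w_1,\dots,w_k\ge0$ with
\[
\E_{a_i}[w_i]=1\qquad\text{and}\qquad
\E_b[w_i]\le1+\frac{c_b-c_{a_i}}{T}\quad\text{for every action $b$ of $\I_i$},
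\]
such that, whenever each $\pi_i$ is a distribution that is positive on the support
of $p_{a_i}$,
\[
\E_{\pi_1\times\dots\times\pi_k}[t]\ \ge\
T\exp\Bigl(-\sum_{i=1}^kJ_{a_i}(w_i,\pi_i)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $T\cdot w_i(o)$ be the expected payment when the $i$th outcome is set to $o$ and
the other outcomes are drawn according to $A$. If the agent changes only $a_i$, to
$b$, his expected payment becomes $T\cdot\E_b[w_i]$. Since $A$ is a best response,
this gives the first claim. The distribution $\nu(O)=p_A(O)t(O)/T$ has $i$th
marginal $p_{a_i}w_i$, and
\[
\E_{\pi_1\times\dots\times\pi_k}[t]\ \ge\
T\cdot\E_\nu\Bigl[\exp\Bigl(-\sum_i\log\frac{p_{a_i}(o_i)}{\pi_i(o_i)}\Bigr)\Bigr].
\]
Jensen's inequality gives the second claim.
\end{proof}

The next lemma says that approximate weight vectors do little better than exact
ones. It follows from duality and is proved in Appendix~\ref{app:exponent}.

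\begin{lemma}
\label{lem:dual}
Let $a$ be an efficient action of a regular instance $\I$. There are a constant
$K_a$ and a distribution $\pi\in\cP$, positive on the support of $p_a$, with the
following property. If $w\ge0$ and $\xi\ge0$ satisfy $\E_a[w]=1$ and
$\max_b\E_b[w]\le1+\xi$, then $J_a(w,\pi)\le\cE(\I)+K_a\xi$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $t$ implement $A$. If $A$ is not efficient, then $\loss(t)=\Omega(1)$ by
\eqref{eq:loss}. This suffices, as $ke^{-\Sigma}=O(1)$. If $A$ is efficient, then
$T=\E_A[t]\ge c_A=\Omega(k)$. Take $w_i$ from Lemma~\ref{lem:measure} and $\pi_i$
from Lemma~\ref{lem:dual}, so that $J_{a_i}(w_i,\pi_i)\le\cE(\I_i)+O(1/k)$. The
product of the $\pi_i$ is a mixture of the distributions of free joint actions.
Hence the agent's utility, and with it $\loss(t)$, is at least
$\E_{\pi_1\times\dots\times\pi_k}[t]\ge Te^{-\Sigma-O(1)}$.
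\end{proof}

\subsection{A Contract That Attains the Exponent}
\label{sec:upper}

Call an efficient action \emph{extreme} if its distribution is a vertex of the
convex hull of the distributions of all efficient actions. The following lemma,
proved in Appendix~\ref{app:exponent}, supplies the ingredients of the contract.

\begin{lemma}
\label{lem:primal}
\leavevmode
\begin{enumerate}
\item[(i)] If $a$ is extreme, there is a vector $f$ with $\E_a[f]=0$ and
$\E_b[f]<c_b-c_a$ for all $b\ne a$.
\item[(ii)] If $\I$ is regular, $a$ is efficient, and $w\in\cW_a$, there is a vector
$h$ with $\E_a[wh]=\min_{\pi\in\cP}J_a(w,\pi)$ and $\E_z[we^h]\le1$ for all free
actions $z$.
\item[(iii)] If $\I$ is regular, the maxima in \eqref{eq:exponent} and
\eqref{eq:kl} are each attained at an extreme action.
\end{enumerate}
\end{lemma}

For each instance in $\cF$, fix a pair $(a,w)$ that attains \eqref{eq:exponent} with
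$a$ extreme, and fix $f$ and $h$ as in the lemma. Let $a_i,w_i,f_i,h_i$ be the
choices for $\I_i$. Let $\gamma>0$ be the smallest slack in the inequalities of (i),
and let $H\ge1$ bound the absolute values of all entries of the vectors $h$. We will
implement $A=(a_1,\dots,a_k)$, whose cost is $C=c_A=\Theta(k)$.

Let $\eta\in(0,1/4]$ be a small constant, to be chosen at the end. The hidden
constants below do not depend on $\eta$. We assume that $k$ is large in terms of
$\cF$ and $\eta$. The finitely many remaining joint instances are covered by
increasing $K$.

\paragraph{The weights.}
Put $\epsilon=k^{-1/2}$ and
\[
g_i(o)=(1-\epsilon)\,w_i(o)+\epsilon+\frac{f_i(o)}{C}\ \ge\ \frac\epsilon2 .
\]
For a joint action $B=(b_1,\dots,b_k)$, let $j_B=|\{i:b_i\ne a_i\}|$, and define
\[
\Theta_B=\prod_i\E_{b_i}[g_i],\qquad
y_B=\frac1C\sum_i\E_{b_i}[f_i],\qquad
q_B(O)=\frac{p_B(O)\prod_ig_i(o_i)}{\Theta_B}.
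\]
Then $q_B$ is a product distribution, $\Theta_A=1$, and $y_A=0$. From
$\E_{b_i}[g_i]\le1+\E_{b_i}[f_i]/C$ and Lemma~\ref{lem:primal}(i), we get
\begin{equation}
\label{eq:basic}
\Theta_B\le e^{y_B},\qquad |y_B|=O(j_B/k),\qquad C(1+y_B)\le c_B-\gamma j_B .
\end{equation}
So the payment $C\prod_ig_i(o_i)$ already deters every deviation with small $|y_B|$.
We truncate it twice: once to deter the other deviations, and once to remove almost
all payment from the free actions.

\paragraph{The truncations.}
They use the statistics
\[
Y(O)=\frac1C\sum_i\frac{f_i(o_i)}{g_i(o_i)}\qquad\text{and}\qquad
S(O)=\sum_ih_i(o_i).
\]

\begin{lemma}
\label{lem:conc}
If $\Theta_B\ge k^{-2}$, then $\Pr_{q_B}(|Y-y_B|>\eta)\le k^{-2}$.
\end{lemma}

This is an application of Bernstein's inequality, given in Appendix~\ref{app:conc}.
The second truncation needs more care. It must have width $O(\sqrt k)$, so it removes
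a constant fraction of the payment, yet the agent must gain little by manipulating
it. Let
\[
L=H\sqrt{k/\eta},\qquad\psi(x)=(1-x^2/L^2)_+ ,\qquad
M=\max_{x\in\mathbb R}\E_{q_A}[\psi(S-x)],
\]
and let $x_0$ attain the maximum. Centering the window at $x_0$ leaves the agent
nothing to gain from shifting $S$. He can only gain by changing its spread, and this
effect is small.

\begin{lemma}
\label{lem:window}
We have $M\ge3/4$ and $|x_0-\E_{q_A}[S]|\le2L$. Moreover, for every joint action
$B$,
\[
\E_{q_B}[\psi(S-x_0)]\le M+\eta\,j_B/k .
\]
\end{lemma}

\begin{proof}
The function $\psi(x)+x^2/L^2=\max\{1,x^2/L^2\}$ is convex. So for every real $x$
and every bounded random variable $Z$ with mean zero,
\begin{equation}
\label{eq:semiconvex}
\psi(x)\le\E[\psi(x+Z)]+\Var(Z)/L^2 .
\end{equation}
Take $x=0$ and $Z=S-\E_{q_A}[S]$ under $q_A$. As $\Var(Z)\le kH^2=\eta L^2$, we get
$M\ge1-\eta\ge3/4$. If $|x_0-\E_{q_A}[S]|>2L$, then $\psi(S-x_0)>0$ forces $|Z|>L$.
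Chebyshev's inequality would then give $M\le\eta$, a contradiction.

Write $S=S'+S''$, where $S''$ collects the $j_B$ coordinates with $b_i\ne a_i$. The
two parts are independent under both $q_A$ and $q_B$, and $S'$ has the same law
under both. First condition on $S''$, and then apply \eqref{eq:semiconvex} with
$Z=S''-\E_{q_A}[S'']$ under $q_A$. This gives
\[
\E_{q_B}[\psi(S-x_0)]\ \le\ \sup_x\E_{q_A}[\psi(S'-x)]\ \le\
M+\frac{j_BH^2}{L^2}\ =\ M+\frac{\eta j_B}{k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Define
\begin{equation}
\label{eq:contract}
s(O)=\Bigl(\prod_{i=1}^kg_i(o_i)\Bigr)\cdot\mathbf 1\bigl\{|Y(O)|\le\eta\bigr\}
\cdot\psi\bigl(S(O)-x_0\bigr).
\end{equation}
By Lemmas~\ref{lem:conc} and~\ref{lem:window}, $\E_A[s]\ge M-k^{-2}\ge1/2$. The
contract is
\[
t=(C+\delta)\,\frac{s}{\E_A[s]},\qquad\text{where}\quad
\delta=4C\max_{B\text{ free}}\E_B[s].
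\]
Action $A$ gives the agent utility $\delta$. As $A$ is efficient, it suffices to
show that $\delta$ is small and that no action gives him more.

\emph{Free actions.} We have $g_i=w_i+O(\epsilon)$ entrywise. By
Lemma~\ref{lem:primal}(ii),
\[
\E_{q_A}[S]=\sum_i\E_{a_i}[g_ih_i]=\Sigma\pm O(\sqrt k),\qquad
\E_z[g_ie^{h_i}]\le1+O(\epsilon)\quad\text{for free }z .
\]
Since $\psi(x)\le e^{x+L}$ for all $x$, every free $B$ satisfies
\[
\E_B[s]\le e^{L-x_0}\prod_i\E_{b_i}[g_ie^{h_i}]\le e^{-\Sigma+3L+O(\sqrt k)} .
\]
Thus $\delta\le e^{-\Sigma+O(\sqrt{k/\eta})}$, and in particular
$\delta\le1/k\le C$. It follows that $t\le4Cs$, so a free action gives the agent at
most $\delta$.

\emph{Distant actions.} Let $B$ be a non-free action with $\Theta_B<k^{-2}$ or
$|y_B|>2\eta$. By Lemma~\ref{lem:conc} and \eqref{eq:basic},
\[
\E_B[s]\le\Theta_B\cdot\Pr\nolimits_{q_B}(|Y|\le\eta)=O(k^{-2}).
\]
So $\E_B[t]=O(1/k)$. Since $c_B=\Omega(1)$, the agent's utility is negative.

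\emph{Nearby actions.} Let $B\ne A$ have $|y_B|\le2\eta$, and write $j=j_B\ge1$. By
\eqref{eq:basic}, $\Theta_B\le1+y_B+y_B^2\le1+y_B+O(\eta j/k)$. Then
Lemma~\ref{lem:window} gives
\begin{align*}
\E_B[t]&\le(C+\delta)\cdot\Theta_B\cdot\frac{M+\eta j/k}{M-k^{-2}}\\
&\le C(1+y_B)+O(\eta j)+O(1/k)\\
&\le c_B-\gamma j+O(\eta j)+O(1/k).
\end{align*}
Choose $\eta$ so that the $O(\eta j)$ term is at most $\gamma j/2$. For large $k$,
the agent's utility from $B$ is again negative.

Hence $A$ is a best response, and the gap is at most
$\delta\le e^{-\Sigma+O(\sqrt k)}$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:main}]
If $\I$ is trivial, the zero contract has loss zero. Otherwise $\I$ has a revealing
outcome $o^*$, and some extreme action $a$ has $p_a(o^*)>0$. Repeat the construction
with this $a$, with $f$ from Lemma~\ref{lem:primal}(i), and with $w\equiv1$. Both
\eqref{eq:basic} and Lemma~\ref{lem:conc} remain valid, since the only properties of
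$w$ that they use are $w\ge0$ and $\E_b[w]\le1=\E_a[w]$. In \eqref{eq:contract},
replace $\psi(S-x_0)$ by the indicator that some coordinate equals $o^*$.

This event has probability $1-e^{-\Omega(k)}$ under $q_A$, so
$\E_A[s]\ge1-2k^{-2}$. Free actions are never paid, so $\delta=0$. The bound for
distant actions is unchanged. For nearby actions,
$\E_B[t]\le C\Theta_B/(1-2k^{-2})$, and the same calculation shows that the utility
is negative. So $A$ is a best response and leaves the agent nothing.
\end{proof}

\subsection{Both Bounds Are Attained}

Example~\ref{ex:laux} matches the lower bound of Theorem~\ref{thm:main} up to a
constant factor. We now show that the $\sqrt k$ term in the upper bound is also
necessary. In the instance below, the agent can cheaply reduce the variance of the
number of successes. This forces the principals to spread their payments over a
window of width $\Omega(\sqrt k)$.

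\begin{proposition}
\label{prop:second}
Let $\I$ have outcomes failure and success, with rewards $0$ and $1$. Let its
actions $z,a,u$ have success probabilities $\frac14,\frac12,\frac34$ and costs
$0,\frac6{25},\frac12$. Then $\cE(\I)=\frac12\log\frac43$ and, as $k\to\infty$,
\[
\gap(\otimes^k\I)=e^{-k\cE(\I)+\Theta(\sqrt k)}.
\]
\end{proposition}

\begin{proof}
The only efficient action is $a$, and each other action loses $1/100$ in welfare.
Since $p_a=(p_z+p_u)/2$, the only vector in $\cW_a$ is $w\equiv1$. Thus
$\cE=\KL(p_a\|p_z)=\frac12\log\frac43$. It remains to bound from below the agent's
utility $U$ under a contract $t$ that implements $A=(a,\dots,a)$.

Let $T=\E_A[t]\ge6k/25$ and $\nu(O)=2^{-k}t(O)/T$. Let $x_i=1$ if task $i$ succeeds
and $x_i=-1$ otherwise, and put $X=k^{-1/2}\sum_ix_i$. Take any
$\mu\in[-\frac12,\frac12]^k$. Suppose that, independently for each $i$ and with
probability $2|\mu_i|$, the agent switches to $u$ (if $\mu_i>0$) or to $z$ (if
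$\mu_i<0$). This deviation is not profitable, so
\begin{equation}
\label{eq:ic}
\E_\nu\Bigl[\prod_i(1+\mu_ix_i)\Bigr]\ \le\
1+\frac1T\sum_i\Bigl(\frac{\mu_i}2+\frac{|\mu_i|}{50}\Bigr).
\end{equation}
We use three choices of $\mu$. Entries that are not mentioned are zero.
\begin{itemize}
\item Taking $\mu_i=\frac12$ gives $\E_\nu[x_i]\le3/k$. So
$\E_\nu[X]\le3/\sqrt k$.
\item For $i\ne j$, averaging the two choices
$(\mu_i,\mu_j)=\pm(\frac12,-\frac12)$ gives
$\E_\nu[x_ix_j]\ge-\frac{2}{25T}\ge-\frac1{3k}$. So $\E_\nu[X^2]\ge2/3$.
\item Taking all $\mu_i$ equal to $\pm\tanh(k^{-1/2})$ turns the product in
\eqref{eq:ic} into $e^{\pm X}/\cosh^k(k^{-1/2})\ge e^{\pm X-1/2}$. So
$\E_\nu[e^{\pm X}]=O(1)$, and $\E_\nu[X^4]=O(1)$.
\end{itemize}
H\"older's inequality, $\E[X^2]\le(\E|X|)^{2/3}(\E[X^4])^{1/3}$, now gives
$\E_\nu|X|=\Omega(1)$. Hence $N=(-X)_+=(|X|-X)/2$ has $\E_\nu[N]=\Omega(1)$ for
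large $k$. Finally, consider the deviation to $(z,\dots,z)$. Using
$3^{-\sqrt kX/2}\ge3^{\sqrt kN/2}-1$ and Jensen's inequality,
\[
U\ \ge\ T\,\E_\nu\Bigl[\prod_i\bigl(1-\tfrac{x_i}2\bigr)\Bigr]
\ =\ T\,(3/4)^{k/2}\,\E_\nu\bigl[3^{-\sqrt kX/2}\bigr]
\ \ge\ e^{-k\cE+\Omega(\sqrt k)} .\qedhere
\]
\end{proof}

\subsection{Bounded Payments}

If no payment may exceed a constant multiple of $k$, the exponent drops to the
relative entropy in \eqref{eq:kl}.

\begin{proposition}
\label{prop:capped}
Let $\I$ be regular and let $\Lambda$ be a sufficiently large constant. Among the
contracts for $\otimes^k\I$ whose payments are at most $\Lambda k$, the smallest
loss is $e^{-k\cE_0(\I)\pm O(\sqrt k)}$, where the hidden constant depends on $\I$
and $\Lambda$.
\end{proposition}

\begin{proof}
For the upper bound, run the construction of Section~\ref{sec:upper} with an extreme
action $a$ that attains \eqref{eq:kl}, and with $w$ the indicator of the support of
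$p_a$. The proof is unchanged, with $k\cE_0$ in place of $\Sigma$. Now
$g_i\le1+O(1/k)$, so $t\le4Cs=O(k)$.

For the lower bound, we may again assume that $t$ implements an efficient $A$, so
that $T=\E_A[t]=\Omega(k)$. Let $\pi_i\in\cP$ minimize $\KL(p_{a_i}\|\pi_i)$, and
let $\ell(O)=\sum_i\log(p_{a_i}(o_i)/\pi_i(o_i))$. Then $\E_A[\ell]\le k\cE_0$. By
Hoeffding's inequality, there is a constant $x$ such that the event
$\ell>k\cE_0+x\sqrt k$ has probability at most $T/(2\Lambda k)$ under $A$. This
event contributes at most $T/2$ to $\E_A[t]$. The agent's utility is therefore at
least
\[
\E_{\pi_1\times\dots\times\pi_k}[t]\ \ge\ \E_A[te^{-\ell}]\ \ge\
\tfrac T2\,e^{-k\cE_0-x\sqrt k}.\qedhere
\]
\end{proof}

\section{The Power of Debt Contracts}
\label{sec:debt}

We now allow arbitrary instances, which may all differ and may depend on $k$. The
\emph{debt contract} with face value $D$ pays $t(O)=(r_O-D)_+$, where $r_O$ is the
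total reward.

\subsection{A Guarantee for Arbitrary Principals}

\begin{theorem}
\label{thm:debt}
Let $\I_1,\dots,\I_k$ have rewards in $[0,1]$. Put $W=\sum_i\sw(\I_i)$ and
$d=\frac1k\sum_i\gap(\I_i)$. There is a debt contract $t$ for
$\I_1\otimes\dots\otimes\I_k$, whose face value depends only on $k$, $W$, and $d$,
such that
\[
\loss(t)\ \le\ \min\bigl\{\sqrt k/2,\ \sqrt W,\ 4\sqrt k\,e^{-kd^4/512}\bigr\}.
\]
\end{theorem}

\begin{proof}
Take $D=W-\delta$ with $\delta>0$, and let $B$ be the implemented action. Write
\[
R=\E_B[r_O],\qquad u=\E_B[(r_O-D)_+],\qquad v=\E_B[(D-r_O)_+],
\]
so that $u-v=R-D$. Since $t\ge r_O-D$, an efficient action gives the agent at least
$\delta$. The principals receive $\E_B[\min\{r_O,D\}]=D-v$. Therefore
\begin{equation}
\label{eq:debt}
u\ge c_B+\delta\qquad\text{and}\qquad\loss(t)=\delta+v .
\end{equation}
We also have $4uv=(\E_B|r_O-D|)^2-(R-D)^2\le\Var_B(r_O)$. We choose $\delta$
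separately for each of the three bounds.

\emph{First bound.} The variance is at most $k/4$, so $v\le k/(16\delta)$. Take
$\delta=\sqrt k/4$.

\emph{Second bound.} If $W<1$, the zero contract (face value $k$) loses at most
$W\le\sqrt W$. Otherwise take $\delta=\sqrt W/2-1/4$. The variance is at most
$R=D+u-v$, so $v\le(D+u)/(4u+1)$. This is non-increasing in $u$ because $D\ge1/4$.
Hence $v\le W/(4\delta+1)=\sqrt W/2$.

\emph{Third bound.} Let $y=kd^2/32$, so that $2y^2/k=kd^4/512$. If $y\le\sqrt k$,
the first bound suffices, as $4e^{-2}>1/2$. Assume $y>\sqrt k$ and take
$\delta=\sqrt k\,e^{-2y^2/k}<y$. Integrating Hoeffding's inequality gives, for
$x\ge0$,
\begin{equation}
\label{eq:tail}
\E_B\bigl[(\pm(r_O-R)-x)_+\bigr]\ \le\ \int_x^\infty e^{-2\tau^2/k}\,\mathrm d\tau
\ <\ \sqrt k\,e^{-2x^2/k}.
\end{equation}
If $R\le D-y$, then \eqref{eq:tail} gives $u<\delta$, contrary to \eqref{eq:debt}.
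So $R>W-2y\ge W-kd/2$, where we used $d\le1$.

Such a high reward cannot be cheap, or the principals would not need to cooperate.
Indeed, let principal $i$ alone offer the share $\alpha=d/4$ of her reward. The
agent's response is at least as good for him as $b_i$, so its expected reward is at
least $\E_{b_i}[r]-c_{b_i}/\alpha$. She pays at most $\alpha$. Summing over $i$,
\[
W-kd=\sum_i\opt(\I_i)\ \ge\ R-c_B/\alpha-\alpha k ,
\]
and hence $c_B\ge kd^2/16=2y$. Now \eqref{eq:debt} and \eqref{eq:tail} with $x=0$
give $2y\le u\le(R-D)_++\sqrt k$. Thus $R-D\ge y$, and \eqref{eq:tail} gives
$v<\delta$. The loss is at most $2\delta$.
\end{proof}

\subsection{A Matching Lower Bound}

\begin{theorem}
\label{thm:debt-tight}
There is an absolute constant $\beta>0$ such that, for every $k\ge256$, some
instance $\I$ with four actions and two outcomes, with rewards $0$ and $1$,
satisfies
\[
\gap(\otimes^k\I)\ge\frac\beta2\sqrt k\qquad\text{and}\qquad
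\gap(\I)\ge\frac\beta{12}\,k^{-1/4}.
\]
\end{theorem}

So the first two bounds of Theorem~\ref{thm:debt} are tight up to a constant factor,
even for unrestricted contracts. In the third, $d^4$ cannot be replaced by
$\Omega(d^{p})$ for any $p<4$, as that would give a gap of $o(\sqrt k)$ here.

\begin{proof}
Let $\epsilon=k^{-1/2}\le1/16$ and $\beta=e^{-40}/4$. The instance is as follows.
\[
\begin{array}{c|cccc}
\text{action}&z&b&a&u\\\hline
\text{success probability}&\frac12-\sqrt\epsilon&\frac12&\frac12+2\epsilon&1\\
\text{cost}&0&\beta\epsilon&(1+\beta)\epsilon&2
\end{array}
\]
Action $a$ is efficient. The actions $z$, $b$, and $u$ lose at least
$\sqrt\epsilon$, $\epsilon$, and $1+\epsilon$ in welfare, respectively.

A single principal who implements $z$ or $u$ thus loses at least $\sqrt\epsilon$. To
make $a$ or $b$ as attractive as $z$, she must pay at least
$\beta\epsilon/(3\sqrt\epsilon)$ on success. The agent can then get
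$\beta\sqrt\epsilon/12$ by playing $z$. This proves the second inequality.

Now let $t$ implement $A$ in $\otimes^k\I$ and give the agent utility $U$. Suppose
$A$ has $j$ coordinates equal to $a$ and $l$ coordinates equal to $u$. By
\eqref{eq:loss},
\[
\loss(t)\ge U+l+(k-j)\epsilon .
\]
We may therefore assume $j\ge k/2$, so that $T=\E_A[t]\ge\sqrt k/2$. Apply
Lemma~\ref{lem:measure} and consider a coordinate with $a_i=a$. The weight that
$w_i$ puts on success is $\E_u[w_i]\le1+2/T\le1+4\epsilon$. So the distribution
$p_aw_i$ has success probability $q\le\frac12(1+4\epsilon)^2\le\frac12+5\epsilon$,
and
\[
J_a(w_i,p_b)=q\log(1+4\epsilon)+(1-q)\log(1-4\epsilon)
\le4\epsilon(2q-1)\le\frac{40}k .
\]
Let $B$ be obtained from $A$ by replacing every $a$ by $b$. The unchanged
coordinates contribute zero to the sum in Lemma~\ref{lem:measure}, so
$\E_B[t]\ge e^{-40}T\ge2\beta\sqrt k$. Also $c_B\le\beta\sqrt k+2l$. Hence
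$U+2l\ge\beta\sqrt k$, and $\loss(t)\ge\beta\sqrt k/2$.
\end{proof}

\subsection*{AI disclosure}
This paper, including its proofs, was produced by the AI system Claude.

\begin{thebibliography}{BLM13}

\bibitem[BG09]{BG09}
P.~Bond and A.~Gomes.
Multitask principal--agent problems: Optimal contracts, fragility, and effort
misallocation. \emph{Journal of Economic Theory}, 144(1), 2009.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[BPS26]{BPS26}
U.~Bhaskar, S.~Pyne, and R.~R.~Saxena.
Contracts with cooperating principals. arXiv:2611.37856, 2026.

\bibitem[Car15]{Car15}
G.~Carroll.
Robustness and linear contracts. \emph{American Economic Review}, 105(2), 2015.

\bibitem[CGR24]{CGR24}
N.~Collina, V.~Gupta, and A.~Roth.
Repeated contracting with multiple non-myopic agents: Policy regret and limited
liability. arXiv:2402.17108, 2024.

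\bibitem[Cha13]{Cha13}
S.~Chassang.
Calibrated incentive contracts. \emph{Econometrica}, 81(5), 2013.

\bibitem[Dia84]{Dia84}
D.~W.~Diamond.
Financial intermediation and delegated monitoring.
\emph{Review of Economic Studies}, 51(3), 1984.

\bibitem[FII23]{FII23}
M.~Frick, R.~Iijima, and Y.~Ishii.
Monitoring with rich data. arXiv:2312.16789, 2023.

\bibitem[GHK24]{GHK24}
P.~Gr\"unwald, R.~de~Heide, and W.~Koolen.
Safe testing. \emph{Journal of the Royal Statistical Society, Series B}, 86(5),
2024.

\bibitem[Inn90]{Inn90}
R.~D.~Innes.
Limited liability and incentive contracting with ex-ante action choices.
\emph{Journal of Economic Theory}, 52(1), 1990.

\bibitem[KV92]{KV92}
S.~Krasa and A.~P.~Villamil.
Monitoring the monitor: An incentive structure for a financial intermediary.
\emph{Journal of Economic Theory}, 57(1), 1992.

\bibitem[Lau01]{Lau01}
C.~Laux.
Limited-liability and incentive contracting with multiple projects.
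\emph{RAND Journal of Economics}, 32(3), 2001.

\bibitem[Sca58]{Sca58}
H.~Scarf.
A min-max solution of an inventory problem. In \emph{Studies in the Mathematical
Theory of Inventory and Production}. Stanford University Press, 1958.

\bibitem[Sio58]{Sio58}
M.~Sion.
On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8(1), 1958.

\bibitem[STT26]{STT26}
E.~Saig, I.~Talgam-Cohen, and Y.~Tolkowsky.
Multitask contracts: Realizing the value of bundling. arXiv:2612.06008, 2026.

\end{thebibliography}

\appendix
\section*{Appendix}
\section{Proofs from Section~\ref{sec:main}}

\subsection{Properties of the Exponent}
\label{app:exponent}

We first check that \eqref{eq:exponent} is well defined. Let $\I$ be regular and $a$
efficient. Let $\cP_a$ be the convex set of all $\pi\in\cP$ that are positive on the
support of $p_a$. As no outcome is revealing, $\cP_a$ contains the average $\pi_0$
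of the distributions of the free actions. For $w\in\cW_a$, the function
$J_a(w,\cdot)$ is lower semicontinuous on $\cP$ and finite at $\pi_0$, so it attains
a finite minimum. For $\lambda\in(0,1)$,
\[
J_a\bigl(w,(1-\lambda)\pi+\lambda\pi_0\bigr)\le J_a(w,\pi)-\log(1-\lambda),
\]
so this minimum equals the infimum over $\cP_a$. It is thus an infimum of linear
functions of $w$. Hence it is upper semicontinuous in $w$ and attains its maximum on
the compact set $\cW_a$.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Sion's minimax theorem~\cite{Sio58} allows us to exchange supremum and infimum for a
continuous concave-convex function on a product of two convex sets, one of which is
compact. Applying it to $J_a$ on $\cW_a\times\cP_a$ gives
\[
\inf_{\pi\in\cP_a}\max_{w\in\cW_a}J_a(w,\pi)
=\max_{w\in\cW_a}\inf_{\pi\in\cP_a}J_a(w,\pi)\le\cE(\I).
\]
The function $\pi\mapsto\max_{w\in\cW_a}J_a(w,\pi)$ is continuous on $\cP_a$ and is
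at least $\KL(p_a\|\pi)$. Its sublevel sets are therefore compact, and some
$\pi\in\cP_a$ attains the infimum.

For this $\pi$, the maximum over $w$ is a linear program. By duality, there are
$\lambda_0\in\mathbb R$ and $\lambda_b\ge0$, one for each action $b$, such that
$\lambda_0+\sum_b\lambda_b\le\cE(\I)$ and
\[
p_a(o)\log\frac{p_a(o)}{\pi(o)}\ \le\ \lambda_0\,p_a(o)+\sum_b\lambda_b\,p_b(o)
\qquad\text{whenever }p_a(o)>0 .
\]
The right-hand side is non-negative when $p_a(o)=0$. For $w$ as in the lemma,
multiply by $w(o)$ and sum over $o$. This gives
$J_a(w,\pi)\le\lambda_0+(1+\xi)\sum_b\lambda_b$, so we may take
$K_a=\sum_b\lambda_b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:primal}]
(i) Two efficient actions with the same distribution have the same cost, so they are
the same action. As $p_a$ is a vertex, there is thus a vector $v$ with
$\E_b[v]<\E_a[v]$ for all efficient $b\ne a$. Put $f=r+\lambda v-\E_a[r+\lambda v]$.
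Then
\[
\E_b[f]-(c_b-c_a)=\sw_b-\sw_a+\lambda\bigl(\E_b[v]-\E_a[v]\bigr),
\]
which is negative for all $b\ne a$ when $\lambda>0$ is small enough.

(ii) Let $\pi\in\cP$ minimize $J_a(w,\cdot)$. The minimum is finite, so $\pi$ is
positive on the support of $w$. Set $h=\log(p_a/\pi)$ on that support and $h=0$
elsewhere. Then $\E_a[wh]=J_a(w,\pi)$. For a free action $z$, the right derivative
of $\lambda\mapsto J_a(w,(1-\lambda)\pi+\lambda p_z)$ at $0$ is non-negative. It
equals
\[
\sum_{o:\ w(o)>0}p_a(o)w(o)\Bigl(1-\frac{p_z(o)}{\pi(o)}\Bigr)=1-\E_z[we^h].
\]

(iii) Let $(a,w)$ attain \eqref{eq:exponent}. Write $p_a=\sum_b\lambda_bp_b$ as a
convex combination over extreme actions $b$, with all $\lambda_b>0$. Since
$\E_b[w]\le1=\E_a[w]$, each such $b$ has $\E_b[w]=1$. So the vector $w_b$ that
equals $w$ on the support of $p_b$ and zero elsewhere lies in $\cW_b$. Let
$\pi_b\in\cP$ minimize $J_b(w_b,\cdot)$. The function $(x,y)\mapsto x\log(x/y)$ is
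jointly convex, and hence
\[
\cE(\I)\ \le\ J_a\Bigl(w,\sum_b\lambda_b\pi_b\Bigr)\ \le\
\sum_b\lambda_b\,J_b(w_b,\pi_b).
\]
Thus some pair $(b,w_b)$ also attains \eqref{eq:exponent}. If $w$ is the indicator
of the support of $p_a$, then $w_b$ is the indicator of the support of $p_b$. So the
same argument applies to \eqref{eq:kl}.
\end{proof}

\subsection{Concentration under the Weighted Distributions}
\label{app:conc}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Write $\theta_i=\E_{b_i}[g_i]$. Call coordinate $i$ \emph{tight} if
$\E_{b_i}[w_i]=1$, and \emph{slack} otherwise. A tight coordinate has
$\theta_i=1\pm O(1/k)$. Since $\E_{b_i}[w_i]$ takes values in a fixed finite set, a
slack coordinate has $\epsilon/2\le\theta_i\le1-\Omega(1)$. The tight coordinates
contribute a factor $O(1)$ to $\Theta_B$. So $\Theta_B\ge k^{-2}$ implies that only
$O(\log k)$ coordinates are slack, and
\[
\sum_i|1/\theta_i-1|=O(\sqrt k\log k).
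\]
Let $Y_i=f_i(o_i)/(Cg_i(o_i))$, so that $Y=\sum_iY_i$. Under $q_B$, these variables
are independent and satisfy
\[
|Y_i|=O(k^{-1/2}),\qquad
\E_{q_B}[Y_i]=\frac{\E_{b_i}[f_i]}{C\theta_i},\qquad
\E_{q_B}|Y_i|=\frac{\E_{b_i}|f_i|}{C\theta_i}.
\]
Consequently $|\E_{q_B}[Y]-y_B|=O(k^{-1/2}\log k)\le\eta/2$, and
\[
\Var_{q_B}(Y)\le O(k^{-1/2})\sum_i\E_{q_B}|Y_i|=O(k^{-1/2}).
\]
By Bernstein's inequality, $Y$ deviates from its mean by more than $\eta/2$ with
probability at most $2e^{-\Omega(\eta^2\sqrt k)}$. This is at most $k^{-2}$ for
large $k$.
\end{proof}

\end{document}
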